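\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\proofof}[1]{\noindent{\em #1.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Complete Soliton Transfer in Linearly Coupled Discrete Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two discrete nonlinear Schr\"odinger equations coupled by a real, spatially uniform Rabi field. A soliton is known to pass completely from one species to the other when the two tunneling rates are equal and the three interaction strengths are equal. We prove that neither condition is needed on a finite lattice: for arbitrary parameters, every state is transferred exactly by a piecewise constant pulse, whose amplitude is bounded in terms of the number of sites and the energy scale alone. On the infinite chain we prove that both conditions are necessary for wavepackets with Gaussian decay, for all piecewise analytic pulses. Explicit pulses nevertheless make the residual population smaller than any power of the inverse field amplitude, uniformly in the lattice size. The transfer results extend to linearly coupled Ablowitz-Ladik equations.
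\end{abstract}
\maketitle

\section{Introduction}

Nonlinear lattices support long-lived localized excitations \cite{flach}. When the lattice field has several components, one may try to move such an excitation between them at will. Binary Bose-Einstein condensates in deep optical lattices are a natural setting for this problem. Each hyperfine species obeys a discrete nonlinear Schr\"odinger equation (DNLSE) \cite{ts}, and an electromagnetic field converts one species into the other. With $\hbar=1$, the model is
\begin{equation}
i\dot\psi_{\alpha j}=-K_\alpha\sum_{k\sim j}\psi_{\alpha k}+V_j\psi_{\alpha j}
+\sum_{\beta=1}^{2}u_{\alpha\beta}|\psi_{\beta j}|^2\psi_{\alpha j}+\Omega(t)\psi_{\bar\alpha j}.
\label{model}
\end{equation}
Here $\alpha=1,2$, $\bar\alpha=3-\alpha$, and $k$ runs over the neighbors of the site $j$. The tunneling rates $K_\alpha$, the potential $V_j$, the interaction strengths $u_{\alpha\beta}=u_{\beta\alpha}$ and the Rabi field $\Omega(t)$ are real. The populations $N_\alpha=\sum_j|\psi_{\alpha j}|^2$ have a constant sum, and each is constant while $\Omega=0$. We start from $\psi(0)=(\Psi,0)$ with $\|\Psi\|=1$, and call the transfer {\em complete} at time $T$ if $N_1(T)=0$.

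Trombettoni, Nistazakis, Rapti, Frantzeskakis and Kevrekidis \cite{source} solved this problem in the case
\begin{equation}
K_1=K_2,\qquad u_{11}=u_{12}=u_{22}.
\label{equal}
\end{equation}
A unitary transformation known from continuous models \cite{trans,decon} then removes the coupling, and $N_1(t)=\cos^2\theta(t)$ with $\theta(t)=\int_0^t\Omega$. For $K_1\neq K_2$ and a constant field, their simulations and a two-mode model showed incomplete transfer. Unequal interactions were studied by similar means in Ref.~\cite{switch}.

Later work derived averaged equations for rapidly modulated \cite{susanto} or strong \cite{antonelli} coupling. Complete transfer has been obtained for a single nonlinear two-level system \cite{ye} and for two linear spins in a common field \cite{assemat}. An exact nonlinear protocol for transport along a chain was found recently \cite{impens}, using a separate complex control on each auxiliary link. For linear quantum systems with universal control, concatenated pulses cancel errors to any finite order \cite{klv}, whereas a continuum of detuned spins is not exactly controllable in finite time \cite{bcr}. These works do not decide whether the single function $\Omega(t)$ can empty one component of a nonlinear lattice when (\ref{equal}) fails.

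We show that the answer depends on whether the lattice is finite. In Section II we construct pulses of arbitrarily high accuracy on a general lattice. We then prove our main result, Theorem \ref{finite}: on a finite lattice the transfer can always be made exact. In Section III we prove Theorem \ref{chain}: on the infinite chain, condition (\ref{equal}) is necessary for the Gaussian wavepackets used in Ref.~\cite{source}. Section IV treats the Ablowitz-Ladik equations, and Section V gives our conclusions.

\section{Arbitrary Tunneling Rates on a General Lattice}

\subsection{Rotating Frame}

Let each site have at most $D\geq1$ neighbors, let $V$ be bounded, and define the energy scale
\begin{equation}
E=D\max_\alpha|K_\alpha|+\sup_j|V_j|+\max_{\alpha,\beta}|u_{\alpha\beta}|>0 .
\end{equation}
Write Eq.~(\ref{model}) as $\dot\psi=f(\psi)-i\Omega\sigma_x\psi$, where the Pauli matrices act on the species index. We regard $\ell^2$ as a real Hilbert space. The map $f$ is the sum of a linear and a trilinear part, whose norms add up to at most $E$, and it commutes with $\sigma_z$.

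As in Ref.~\cite{source}, set $\psi=U(\theta(t))\phi$ with $U(\theta)=e^{-i\theta\sigma_x}$. Then
\begin{equation}
\dot\phi=f_{\theta(t)}(\phi),\qquad
f_\theta(\phi)=U(-\theta)f(U(\theta)\phi)=\sum_{a=1}^5c_a(\theta)f_a(\phi),
\label{rot}
\end{equation}
where
\[
(c_1,\dots,c_5)=(1,\ \cos2\theta,\ \cos4\theta,\ \sin2\theta,\ \sin4\theta).
\]
Only these harmonics occur because the two parts of $f_\theta$ are homogeneous of degrees two and four in $(\cos\theta,\sin\theta)$. Since $\sigma_zf_\theta\sigma_z=f_{-\theta}$, the fields $f_1,f_2,f_3$ are even and $f_4,f_5$ are odd under conjugation by $\sigma_z$.

In this section, a {\em pulse} is a piecewise constant $\Omega$ on $[0,T]$ with area $\theta(T)=\pi/2$. For a pulse, $\psi_1(T)=-i\phi_2(T)$ and $\psi_2(T)=-i\phi_1(T)$. Therefore
\begin{equation}
N_1(T)=0\quad\Longleftrightarrow\quad\sigma_z\phi(T)=\phi(T).
\label{crit}
\end{equation}

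\subsection{Composite Pulses}

Take noncommuting symbols $e_1,\dots,e_5$ and put $e(\theta)=\sum_ac_a(\theta)e_a$. The {\em signature} of a pulse is the formal power series $S=S(T)$ defined by
\[
\dot S=S\,e(\theta(t)),\qquad S(0)=1 .
\]
Its coefficients are the iterated integrals of the $c_a(\theta(t))$ \cite{chen}. We use three commuting automorphisms of the algebra of such series:
\begin{itemize}
\item ${\cal Z}$ changes the signs of $e_4,e_5$, and corresponds to $\theta\to-\theta$;
\item ${\cal X}$ changes the signs of $e_2,e_4$, and corresponds to $\theta\to\theta+\pi/2$;
\item $\delta_s$ multiplies each $e_a$ by $s$, and corresponds to stretching the pulse, $\Omega(t)\to s^{-1}\Omega(t/s)$.
\end{itemize}
A pulse has {\em order} $n$ if ${\cal Z}S-S$ has no terms of degree $\leq n$. Every pulse has order $0$.

The following recursion adapts the stretching device of Khodjasteh, Lidar and Viola \cite{klv} to a single real control. We write $\bar p$ for the pulse $p$ with the sign of $\Omega$ reversed.

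\begin{lemma}\label{rec}
Let $p$ have order $n$, and let $s=2^{1/(n+1)}$. Then the succession
\begin{equation}
p,\quad p,\quad p,\quad \bar p,\quad \bar p\ \text{stretched by }s
\label{five}
\end{equation}
is a pulse of order $n+1$. It has the same maximal amplitude as $p$, and lasts at most six times as long.
\end{lemma}

\proofof{Proof} The total area is $3\pi/2-\pi=\pi/2$. The five blocks start at $\theta=0,\pi/2,\pi,3\pi/2,\pi$, and $e(\theta)$ has period $\pi$. The new signature is thus
\[
S\cdot{\cal X}S\cdot S\cdot{\cal X}{\cal Z}S\cdot\delta_s{\cal Z}S .
\]
The ${\cal Z}$-odd part of $S$ vanishes up to degree $n$. Let $R$ be its term of degree $n+1$. The odd part of the product also vanishes up to degree $n$, and in degree $n+1$ it equals
\[
R+{\cal X}R+R-{\cal X}R-s^{n+1}R=0 .
\]
The duration is multiplied by $4+s\leq6$. \done

Applying (\ref{five}) $n$ times to the rectangular pulse of amplitude $A$ gives a pulse of order $n$ and duration $T\leq6^n\pi/(2A)$.

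\begin{proposition}\label{uniform}
Let $y=A/(\pi E)$. On any lattice, finite or infinite, and for every $\Psi$, this pulse gives
\begin{equation}
N_1(T)\leq(6^n/y)^{2n+2},\qquad \|\psi_2(T)+i\Psi\|\leq 6^n/(2y).
\end{equation}
For $y\geq1$ and $n=\lfloor\ln y/(2\ln6)\rfloor$, it follows that
\[
N_1(T)\leq\exp\Big(-\frac{\ln^2y}{2\ln6}\Big),\qquad \|\psi_2(T)+i\Psi\|\leq\frac{1}{2\sqrt y}.
\]
\end{proposition}

\proofof{Proof} Regard vector fields as derivations, let ${\rm id}(\phi)=\phi$, and put $x=(\Psi,0)$. Repeated integration of Eq.~(\ref{rot}) gives
\begin{equation}
\phi(T)=\sum_{k=0}^n\sum_{a_1,\dots,a_k}S_{a_1\dots a_k}\,(f_{a_1}\cdots f_{a_k}{\rm id})(x)
+\int_{0<t_1<\dots<t_{n+1}<T}\big(f_{\theta(t_1)}\cdots f_{\theta(t_{n+1})}{\rm id}\big)(\phi(t_1))\,dt_1\cdots dt_{n+1}.
\label{cf}
\end{equation}
Since the pulse has order $n$, only words with an even number of odd letters occur in the first sum. As $\sigma_zx=x$, that sum is fixed by $\sigma_z$ and has no second component.

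Applying $f_\theta$ to a multilinear expression of degree $q$ multiplies the sum of the norms of its terms by at most $qE$, and raises the degree by at most two. Since $\|\phi\|=1$, the integrand in (\ref{cf}) is bounded by $(2n+1)!!\,E^{n+1}$. Hence
\[
\|\phi_2(T)\|\leq\frac{(2n+1)!!}{(n+1)!}(ET)^{n+1}\leq(2ET)^{n+1}.
\]
Also $\|\phi(T)-x\|\leq ET$, and $2ET\leq6^n/y$. For the last choice of $n$, use $6^n\leq\sqrt y$ and $n+1>\ln y/(2\ln 6)$. \done

\subsection{Finite Lattices}

At any finite order, Proposition \ref{uniform} still allows a residual population. We now remove it.

\begin{theorem}\label{finite}
For each $L$ there is a constant $C_L$ with the following property. Take any lattice of $L$ sites, any $K_\alpha$, $V_j$, $u_{\alpha\beta}$, any normalized $\Psi$, and any $A\geq C_LE$. Then there is a piecewise constant field with $|\Omega|\leq A$, at most $C_L$ steps and duration $T\leq C_L/A$, such that
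\begin{equation}
N_1(T)=0,\qquad \|\psi_2(T)+i\Psi\|\leq C_LE/A .
\end{equation}
\end{theorem}

The idea is that finitely many Lie brackets span all the directions in which the state can move. A pulse of high enough order makes only a small error in those directions, and the error can be cancelled by adjusting waiting times. The use of symmetric signatures to control brackets comes from Sussmann's theorem on local controllability \cite{sussmann}. Here we assume no rank condition and no equilibrium, and the bound is uniform in the state and the parameters.

\medskip
{\em Choice of the order.} There are finitely many lattices with $L$ sites, so we may fix one. Rescale time so that $E=1$. Let $w$ consist of $\phi$ together with the parameters $K_\alpha,V_j,u_{\alpha\beta}$, treated as variables with zero velocity. The $f_a$ are then polynomial vector fields in $w$, and all initial values of $w$ lie in one compact set.

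Consider the module over ${\mathbb R}[w]$ generated by all iterated Lie brackets of the $f_a$. It is a submodule of a free module of finite rank, so it is finitely generated by Hilbert's basis theorem. Fix $n\geq1$, depending only on the lattice, such that the brackets of length $\leq n$ generate it.

From now on we discard all terms of degree $>n$ in formal series. The commutators of the $e_a$ then form a finite-dimensional nilpotent Lie algebra $\mathfrak g$. Signatures lie in the group $G=\exp\mathfrak g$, and $\exp$ and $\log$ are mutually inverse polynomial maps. Choose a basis $\ell_1,\dots,\ell_m$ of $\mathfrak g$ consisting of iterated commutators, of degrees $d_i\leq n$. Let $b_i$ be the corresponding brackets of the $f_a$. By the choice of $n$,
\begin{equation}
[b_i,b_j]=\sum_kq_{ijk}(w)\,b_k\qquad\text{with polynomials }q_{ijk}.
\label{module}
\end{equation}
For $Y=\sum_iY_i\ell_i\in\mathfrak g$ we write $Y^\varepsilon=\sum_i\varepsilon^{d_i}Y_ib_i$.

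\begin{lemma}\label{family}
There is a family of pulses $p(\xi)$, with $\xi$ in a closed ball about $0\in{\mathbb R}^m$, having these properties. The number and heights of the steps are fixed, and their lengths are positive and smooth in $\xi$. The signature $\xi\mapsto S(\xi)\in G$ has invertible differential throughout the ball. The pulse $p(0)$ has order $n$.
\end{lemma}

\proofof{Proof} We first use Krener's argument \cite{krener}. Suppose that the map
\[
(\tau_1,\dots,\tau_k)\mapsto\exp(\tau_1e(\theta_1))\cdots\exp(\tau_ke(\theta_k))
\]
has rank $k<m$ at a point with all $\tau_i>0$. For $k=0$ the map is the constant $1$. Near that point its image is a $k$-dimensional submanifold of $G$. The $c_a$ are linearly independent, so the $e(\theta)$ generate $\mathfrak g$. Hence the left-invariant fields $g\mapsto g\,e(\theta)$ cannot all be everywhere tangent to this submanifold. Choose a point and a value $\theta_{k+1}$ where tangency fails. The map with one more factor has rank $k+1$ at $\tau_{k+1}=0$, and therefore also for small $\tau_{k+1}>0$. By induction we reach rank $m$ at some $\tau^*$ with positive entries.

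Now hold $\theta$ at $\theta_i$, with $\Omega=0$, for the time $\tau_i^*+\xi_i$. Join the successive values $0,\theta_1,\dots,\theta_m,\pi/2$ by linear ramps of duration $h$. Each ramp inserts a factor that is polynomial in $h$ and equals $1$ at $h=0$. For a small fixed $h>0$, the signature of this pulse $p_0(\xi)$ thus has rank $m$ near $\xi=0$.

Apply Lemma \ref{rec} $n$ times to $p_0(0)$. The resulting pulse has order $n$ and begins with an unchanged copy of $p_0(0)$. Replace this first copy by $p_0(\xi)$ to obtain $p(\xi)$. Its signature is that of $p_0(\xi)$ multiplied on the right by a fixed element of $G$, so the rank is still $m$. \done

The next lemma compares variations of the true flow with variations in $G$. What matters is that the error is itself a bounded combination of the vectors $b_i(w)$, even where these are linearly dependent. Its first step is the classical invariance of finitely generated modules under their own flows \cite{hermann}.

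\begin{lemma}\label{variation}
Let $v(t,\mu)\in\mathfrak g$, $0\leq t\leq1$, be piecewise smooth in $t$ with fixed break points, and smooth in a parameter $\mu$ ranging over a compact set. Let $\dot g=gv$ with $g(0)=1$, and let $\Phi_t$ be the flow of $v^\varepsilon$. For any component of $\mu$, write $(\partial_\mu g)g^{-1}|_{t=1}=\sum_i\beta_i\ell_i$. Then, for $w$ in a compact set and small $\varepsilon>0$,
\begin{equation}
\partial_\mu\Phi_1(w)=d\Phi_1(w)\sum_i\big(\varepsilon^{d_i}\beta_i+\varepsilon^{n+1}r_i\big)b_i(w).
\label{var}
\end{equation}
The $r_i$ are continuous in $\mu$ and bounded uniformly in $\mu$, $w$ and $\varepsilon$.
\end{lemma}

\proofof{Proof} For small $\varepsilon$ the trajectories stay in a fixed compact set. The pullback $\Phi_t^*b=(d\Phi_t)^{-1}\,b\circ\Phi_t$ of a time-independent field satisfies $\partial_t\Phi_t^*b=\Phi_t^*[v^\varepsilon,b]$. By (\ref{module}), the vectors $(\Phi_t^*b_k)(w)$ therefore obey a closed linear system with bounded coefficients. Hence
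\begin{equation}
(\Phi_t^*b_k)(w)=\sum_lB_{kl}(t)\,b_l(w),
\label{pull}
\end{equation}
where the fundamental matrix $B$ is uniformly bounded and continuous in $\mu$.

For $Y\in\mathfrak g$ put $Y_t=g(t)^{-1}Yg(t)$, so that $\dot Y_t=-[v,Y_t]$. Then
\[
\partial_t\,\Phi_t^*Y_t^\varepsilon=\Phi_t^*\big([v^\varepsilon,Y_t^\varepsilon]-[v,Y_t]^\varepsilon\big).
\]
Expand the right side in the basis. The pairs $\ell_i,\ell_j$ with $d_i+d_j\leq n$ cancel, and each remaining pair carries a factor $\varepsilon^{d_i+d_j}=O(\varepsilon^{n+1})$. Using (\ref{module}) and (\ref{pull}) and integrating, we obtain
\[
(\Phi_t^*Y_t^\varepsilon)(w)=Y^\varepsilon(w)+\varepsilon^{n+1}\sum_lO(|Y|)\,b_l(w),
\]
with coefficients that are linear in $Y$ and continuous in $\mu$.

For each $t$, apply this with $Y=g(t)\,\partial_\mu v(t)\,g(t)^{-1}$, so that $Y_t=\partial_\mu v(t)$. Equation (\ref{var}) follows on integrating over $t$, because variation of constants gives
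\[
(d\Phi_1)^{-1}\partial_\mu\Phi_1=\int_0^1\Phi_t^*(\partial_\mu v)^\varepsilon\,dt,\qquad
(\partial_\mu g)g^{-1}\big|_{t=1}=\int_0^1g\,(\partial_\mu v)\,g^{-1}dt .
\]
\done

\proofof{Proof of Theorem \ref{finite}} We use a continuation argument, in the spirit of Ref.~\cite{path}. Parametrize $p(\xi)$ by $t\in[0,1]$, mapping each step linearly onto a fixed subinterval. Let $\gamma(t,\xi)\in G$ be the signature accumulated up to $t$. For $0\leq\lambda\leq1$ define
\begin{equation}
g(t,\lambda,\xi)=\exp\big[\lambda\log\gamma(t,\xi)+(1-\lambda)\,t\log S(\xi)\big],\qquad v=g^{-1}\partial_tg .
\end{equation}
Let $F(\lambda,\xi)=\Phi_1(w)$, where $w$ consists of $(\Psi,0)$ and the given parameters. This family has three properties.
\begin{enumerate}
\item At $\lambda=1$, the field $v^\varepsilon$ is that of Eq.~(\ref{rot}), up to the parametrization of time. So $F(1,\xi)$ is the final state $\phi(T)$ for the pulse $p(\xi)$ with all durations multiplied by $\varepsilon$ and all heights divided by $\varepsilon$.
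\item At $\lambda=0$, $\xi=0$, we have $v=\log S(0)$. This is ${\cal Z}$-invariant, because $p(0)$ has order $n$. So $v^\varepsilon$ is even under $\sigma_z$, and $F(0,0)$ is fixed by $\sigma_z$.
\item The endpoint $g(1,\lambda,\xi)=S(\xi)$ does not depend on $\lambda$.
\end{enumerate}

Apply Lemma \ref{variation} with $\mu=(\lambda,\xi)$. By property 3, the coefficients $\beta_i$ vanish for the $\lambda$-derivative. Call its remainder vector $r$. For the $\xi$-derivatives, the coefficients form a matrix $\beta(\xi)$, which is invertible by Lemma \ref{family}. Call the matrix of their remainders $\tilde r$. Along a curve $\xi(\lambda)$,
\[
\frac{dF}{d\lambda}=d\Phi_1(w)\sum_i\Big[\varepsilon^{d_i}(\beta\xi')_i+\varepsilon^{n+1}(\tilde r\xi'+r)_i\Big]b_i(w).
\]
Every coefficient in this sum vanishes if
\begin{equation}
(\beta+\Delta\tilde r)\,\xi'=-\Delta r,\qquad \Delta={\rm diag}(\varepsilon^{n+1-d_i}).
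\label{ode}
\end{equation}
Since $d_i\leq n$, we have $\|\Delta\|\leq\varepsilon$. Thus there is an $\varepsilon_0>0$, independent of $w$, such that for $\varepsilon\leq\varepsilon_0$ Eq.~(\ref{ode}) expresses $\xi'$ as a continuous function of $(\lambda,\xi)$ of size $O(\varepsilon)$. After decreasing $\varepsilon_0$ if necessary, Peano's theorem gives a solution on $[0,1]$ that starts at $\xi(0)=0$ and stays in the ball.

Along this solution $F$ is constant. So $F(1,\xi(1))=F(0,0)$ is fixed by $\sigma_z$, and by (\ref{crit}) the compressed pulse $p(\xi(1))$ achieves complete transfer.

Let $A_0$ and $T_0$ bound the amplitude and the duration of the family $p(\xi)$. For $A\geq A_0/\varepsilon_0$ take $\varepsilon=A_0/A$. Then $|\Omega|\leq A$, $T\leq A_0T_0/A$, and $\|\psi_2(T)+i\Psi\|\leq ET$. All the constants, and the number of steps, depend only on the lattice. \done

The roles of the two species can be exchanged, and $C_L$ does not depend on the state. The theorem can therefore be applied again after each transfer. {\em With one fixed bound on the field, the population can be made to oscillate completely between the species for all time.} This extends the complete oscillations of Ref.~\cite{source} to arbitrary parameters.

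\section{1D Chain}

We now take $j\in{\mathbb Z}$, $V_j=0$ and $K_1,K_2>0$. We call $\Omega$ {\em piecewise analytic} if $[0,T]$ splits into finitely many pieces, on each of which $\Omega$ agrees with a function that is real-analytic on the closed piece. No condition is placed on its area or amplitude. This class contains the constant and sinusoidal fields of Ref.~\cite{source} and all the pulses of Section II.

\begin{theorem}\label{chain}
Let $|\Psi_j|\leq Ce^{-cj^2}$ for some $C,c>0$, and let $\Omega$ be piecewise analytic.

{\rm (i)} If $K_1\neq K_2$, then $N_1(T)>0$ for all $u_{\alpha\beta}$.

{\rm (ii)} If $K_1=K_2$ and $\Omega\not\equiv0$ on the first piece, then $N_1(T)=0$ if and only if $u_{11}=u_{12}=u_{22}$ and $\cos\theta(T)=0$.
\end{theorem}

The extra hypothesis in (ii) says that the field is switched on at $t=0$. Part (i) allows any delay. The ``if'' statement in (ii) is the result of Ref.~\cite{source}.

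\subsection{Generating Functions}

We examine the far tail of the solution through $\hat a(z)=\sum_ja_jz^j$, evaluated on the imaginary axis. Jaming, Lyubarskii, Malinnikova and Perfekt used this device for uniqueness theorems for scalar discrete Schr\"odinger equations \cite{jlmp}. Unlike them, we assume no rapid decay of the full solution at the final time.

Set $z=-ir$ with $r$ large, $\rho=r-1/r$, and $F_\alpha(t)=\hat\psi_\alpha(z,t)$. Since $z+1/z=-i\rho$, Eq.~(\ref{model}) becomes
\begin{equation}
\dot F_\alpha=\rho K_\alpha F_\alpha-i\Omega F_{\bar\alpha}+G_\alpha ,
\label{gen}
\end{equation}
where $G_\alpha$ is the generating function of $-i\sum_\beta u_{\alpha\beta}|\psi_{\beta j}|^2\psi_{\alpha j}$.

To justify this and to estimate $G_\alpha$, introduce
\[
\|a\|_r=\Big(\sum_j|a_j|^3r^j\Big)^{1/3},\qquad W(r)=\|\Psi\|_r^3 .
\]
Because $|\psi_j|\leq1$, a given solution of Eq.~(\ref{model}) satisfies a linear equation with bounded coefficients. Its Dyson series converges in every exponentially weighted space, so the series in (\ref{gen}) converge and can be differentiated termwise.

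Below, $C$ denotes constants independent of $r$ and $t$. For $r\geq1$ the lattice shifts have norm at most $r^{1/3}$. With $k=Cr^{1/3}$, Gronwall's inequality and Duhamel's formula give
\[
\|\psi(t)\|_r\leq e^{kt}\|\Psi\|_r,\qquad
\|\psi_2(t)\|_r\leq e^{kt}\|\Psi\|_r\int_0^t|\Omega| .
\]
By H\"older's inequality,
\begin{equation}
|G_\alpha(t)|\leq Ce^{3kt}W,\qquad |G_2(t)|\leq Ce^{3kt}W\int_0^t|\Omega| .
\label{Gbound}
\end{equation}
The rate $3k\sim r^{1/3}$ is much smaller than the linear rates $\rho K_\alpha\sim r$.

We also need a lower bound, which rests on a theorem of Barry \cite{barry}. Let $H$ be a nonconstant entire function whose maximum modulus satisfies $\ln M(r)=O(\ln^2r)$. Then there are a constant $c'>0$ and a sequence $r\to\infty$ on which $\min_{|z|=r}|H(z)|\geq c'M(r)$.

\begin{lemma}\label{minmod}
If $a\neq0$ and $|a_j|\leq Ce^{-cj^2}$, then $\sum_j|a_j|r^j\leq C\ln r\,|\hat a(-ir)|$ along a sequence $r\to\infty$.
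\end{lemma}

\proofof{Proof} A translation multiplies both sides by the same power of $r$, so assume $a_j\neq0$ for some $j\geq1$. Barry's theorem applies to $H(z)=\sum_{j\geq0}a_jz^j$. The terms with $j<0$ have a bounded sum and $M(r)\to\infty$. Hence $|\hat a(-ir)|\geq c'M(r)/2$ along a sequence.

Cauchy's inequality gives $|a_j|r^j\leq M(r)$ for $j\geq0$. The terms with $j>(2/c)\ln r$ have a bounded sum. Therefore $\sum_j|a_j|r^j\leq CM(r)\ln r$. \done

Since $|\Psi_j|^3\leq|\Psi_j|$, Lemma \ref{minmod} provides a sequence $r\to\infty$ on which
\begin{equation}
F_1(0)\neq0,\qquad W(r)/r=o(|F_1(0)|).
\label{seq}
\end{equation}

\subsection{Different Tunneling Rates}

\proofof{Proof of Theorem \ref{chain}(i)} Let $\zeta$ solve the adjoint system
\[
\dot\zeta_\alpha=-\rho K_\alpha\zeta_\alpha+i\Omega\zeta_{\bar\alpha},\qquad\zeta(T)=(1,0).
\]
Differentiating $\zeta_1F_1+\zeta_2F_2$ and using $F_2(0)=0$ gives
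\begin{equation}
F_1(T)=\zeta_1(0)F_1(0)+\int_0^T(\zeta_1G_1+\zeta_2G_2)\,dt .
\label{duh}
\end{equation}
It suffices to show that this is nonzero for one $r$. Put $\kappa=K_2-K_1$, $\zeta_1=e^{\rho K_1(T-t)}a(t)$ and $\zeta_2=-ie^{\rho K_2(T-t)}b(t)$. Then
\begin{equation}
a(t)=1-\int_t^T\Omega(s)e^{\rho\kappa(T-s)}b(s)\,ds,\qquad
b(t)=\int_t^T\Omega(s)e^{-\rho\kappa(T-s)}a(s)\,ds .
\label{ab}
\end{equation}
The operator
\[
({\cal V}a)(t)=\int_t^T\!ds\int_s^T\!ds'\,\Omega(s)\Omega(s')e^{-\rho|\kappa|(s'-s)}a(s')
\]
has norm $O(1/r)$ on bounded functions.

{\em The case $K_1>K_2$.} Eliminating $b$ gives $a=1-{\cal V}a$, so $a=1+O(1/r)$ uniformly. It follows from (\ref{ab}) that $|\zeta_1|+|\zeta_2|\leq Ce^{\rho K_1(T-t)}$. By (\ref{Gbound}) and (\ref{duh}),
\[
e^{-\rho K_1T}F_1(T)=(1+o(1))F_1(0)+O(W/r).
\]
This is nonzero for large $r$ in the sequence (\ref{seq}).

{\em The case $K_1<K_2$.} Since $N_1$ is constant while $\Omega=0$, we may assume that $\Omega\not\equiv0$ and that $T$ is the right end of its support. Let $t_0$ be the left end. By analyticity there is a positive $\eta<(T-t_0)/2$ such that $\Omega$ has a strict constant sign on each of $(t_0,t_0+\eta)$ and $(T-\eta,T)$. Define
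\[
I=\int_0^T|\Omega|e^{-\rho\kappa s}ds,\qquad
J=\int_0^T|\Omega|e^{-\rho\kappa(T-s)}ds,\qquad Q=e^{\rho\kappa T}IJ .
\]
Up to fixed positive factors, $I$ is at least $e^{-\rho\kappa(t_0+\eta/2)}$ and $J$ is at least $e^{-\rho\kappa\eta/2}$. Hence $Q\to\infty$. Moreover, the two intervals above carry all but a vanishing fraction of $I$ and of $J$, respectively.

Eliminating $a$ from (\ref{ab}) gives
\[
b(t)=\int_t^T\Omega(s)e^{-\rho\kappa(T-s)}ds-({\cal V}b)(t).
\]
So for large $r$ we have $|b|\leq2J$ everywhere, and $b=\pm J(1+o(1))$ uniformly on $[0,T-\eta]$, with a fixed sign. The first equation of (\ref{ab}) then gives
\[
|a(t)|\leq3Q,\qquad |a(0)|=Q(1+o(1)).
\]

We now estimate the two integrals in (\ref{duh}) by means of (\ref{Gbound}). The first satisfies $e^{-\rho K_1T}\int_0^T|\zeta_1G_1|\,dt\leq CQW/r$. For the second, exchanging the order of integration gives
\[
e^{-\rho K_1T}\int_0^T|\zeta_2G_2|\,dt
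\leq\frac{Ce^{\rho\kappa T}JW}{r}\int_0^T|\Omega(s)|e^{-(\rho K_2-3k)s}ds\leq\frac{CQW}{r},
\]
because $\rho K_2-3k\geq\rho\kappa$ for large $r$. Therefore
\[
e^{-\rho K_1T}|F_1(T)|\geq Q\big[(1-o(1))|F_1(0)|-CW/r\big],
\]
which is positive for large $r$ in the sequence (\ref{seq}). \done

It follows that the constant in Theorem \ref{finite} must satisfy $C_L\to\infty$. Suppose instead that $C_L\leq C$ along a sequence of sizes. Fix $K_1\neq K_2$, take open chains with $\Psi$ on a central site, and put $A=CE$. The resulting pulses, extended by zero to $[0,1/E]$, have bounded height and a bounded number of steps. A subsequence thus converges in $L^1$ to a piecewise constant field. The infinite-chain solution for this field has uniformly small tails, so by Gronwall's inequality the finite-chain solutions converge to it in $\ell^2$. It would have $N_1(1/E)=0$, contradicting (i).

\subsection{Equal Tunneling Rates}

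\proofof{Proof of Theorem \ref{chain}(ii)} Let $K_1=K_2=K$ and suppose $N_1(T)=0$. In the rotating frame, Eq.~(\ref{gen}) reads $\partial_t\hat\phi=\rho K\hat\phi+\tilde G$ with $\tilde G=U(-\theta)G$. Hence
\begin{equation}
e^{-\rho KT}\hat\phi(T)=(F_1(0),0)+\int_0^Te^{-\rho Kt}\tilde G\,dt .
\label{eqK}
\end{equation}
The integral is $O(W/r)$, so
\[
0=e^{-\rho KT}F_1(T)=\cos\theta(T)\,F_1(0)+O(W/r).
\]
By (\ref{seq}), $\cos\theta(T)=0$. Consequently $\phi_2(T)=0$, and (\ref{eqK}) gives
\begin{equation}
\int_0^Te^{-\rho Kt}\tilde G_2\,dt=0\qquad\text{for all large }r .
\label{moment}
\end{equation}

Substituting $\psi=(\cos\theta,-i\sin\theta)\phi_1$ in the cubic term shows that, at each site, the second component of the cubic part of $f_\theta$ is
\[
h(\theta)|\phi_1|^2\phi_1+O(|\phi|^2|\phi_2|),\qquad
h(\theta)=\sin\theta\cos\theta\big[(u_{11}-u_{12})\cos^2\theta+(u_{12}-u_{22})\sin^2\theta\big].
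\]
Suppose the $u_{\alpha\beta}$ are not all equal. Then $h\not\equiv0$ and $h(0)=0$, while $\theta(t)$ is analytic and nonconstant near $t=0$. Thus
\[
h(\theta(t))=h_0t^q+O(t^{q+1})\quad\text{on }[0,T],\qquad h_0\neq0,\quad q\geq1 .
\]
After enlarging the constant in $k$, Duhamel's formula gives
\[
\|\phi_2(t)\|_r\leq Ct^{q+1}e^{kt}\|\Psi\|_r,\qquad
\|\phi_1(t)-\Psi\|_r\leq kt\,e^{kt}\|\Psi\|_r .
\]
Put $\chi_j=|\Psi_j|^2\Psi_j$. By H\"older's inequality,
\[
|\tilde G_2(t)-h_0t^q\hat\chi(-ir)|\leq Ck\,t^{q+1}e^{3kt}W .
\]
Inserting this in (\ref{moment}), we find
\[
\frac{|h_0|\,q!}{(\rho K)^{q+1}}\,|\hat\chi(-ir)|\,(1+o(1))\leq\frac{CkW}{r^{q+2}} .
\]
Hence $|\hat\chi(-ir)|\leq Cr^{-2/3}W$ for all large $r$. But $W=\sum_j|\chi_j|r^j>0$, so this contradicts Lemma \ref{minmod} applied to $\chi$. The three interaction strengths are therefore equal.

Conversely, under (\ref{equal}) we have $h\equiv0$, so $\phi_2\equiv0$ and $N_1(T)=\cos^2\theta(T)$. \done

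\subsection{Stationary Solitons}

Exact stationary solitons have exponential tails and are not covered by Theorem \ref{chain}. For them we prove a weaker obstruction.

\begin{proposition}\label{stat}
Let $K_1\neq K_2$, and consider normalized stationary states $\Psi e^{-i\mu t}$ of the first species with $|\mu|>2K_1$. A given piecewise analytic field transfers such states completely for at most finitely many values of $\mu$. A constant field transfers none of them completely.
\end{proposition}

\proofof{Proof} Define the real number $\nu$ by $|\nu|<1$ and $\lambda\equiv\nu+1/\nu=-\mu/K_1$. The sequence $\Psi$ is a decaying solution of a linear recurrence with the summable potential $u_{11}|\Psi_j|^2$. It is therefore a nonzero multiple of the Jost solution \cite{teschl}, so $\nu^{-j}\Psi_j\to c_0\neq0$ as $j\to+\infty$.

Bounded sequences for which this limit exists form a Banach space with norm $\sup_j\max(1,|\nu|^{-j})|a_j|$. The Dyson series converges in this space, and the nonlinear term contributes nothing to the limit. Hence $Y_\alpha(t)=\lim_{j\to+\infty}\nu^{-j}\psi_{\alpha j}(t)$ satisfies
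\[
i\dot Y_\alpha=-\lambda K_\alpha Y_\alpha+\Omega Y_{\bar\alpha},\qquad Y(0)=(c_0,0).
\]
Complete transfer requires $Y_1(T)=0$.

For a given field, $Y_1(T)/c_0$ is an entire function of $\lambda$. For real $\lambda$ the norm $|Y|$ is conserved. One integration by parts in the interaction picture gives $Y_2(T)/c_0=O(1/|\lambda|)$, so $|Y_1(T)/c_0|\to1$ as $\lambda\to\pm\infty$. There are thus only finitely many real zeros.

For constant $\Omega$, the Rabi formula gives $|Y_1(t)/c_0|^2\geq d^2/(d^2+\Omega^2)>0$ at all times, where $d=\lambda(K_1-K_2)/2$. \done

For a broad soliton $|\lambda|\approx2$, and the last bound reduces to the one predicted for $N_1$ by the two-mode model of Ref.~\cite{source}.

\section{Linearly Coupled Ablowitz-Ladik Equations}

Consider the Ablowitz-Ladik \cite{al} system of Ref.~\cite{source}, now with arbitrary tunneling rates:
\begin{equation}
i\dot\psi_{\alpha j}=-K_\alpha(\psi_{\alpha,j+1}+\psi_{\alpha,j-1})\big[1+\Lambda(|\psi_{1j}|^2+|\psi_{2j}|^2)\big]+\Omega(t)\psi_{\bar\alpha j}.
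\label{AL}
\end{equation}
The drift is again the sum of a linear and a cubic part, and it commutes with $\sigma_z$. So Eq.~(\ref{rot}) holds, with $E=2\max_\alpha|K_\alpha|(1+|\Lambda|)$.

The $\ell^2$ norm is no longer conserved. However, it grows at a rate of at most $E\max(1,\|\phi\|^3)$, so $\|\phi\|\leq2$ as long as $ET\leq3/8$. In this range, Eq.~(\ref{cf}) gives
\[
\|\psi_1(T)\|\leq2(8ET)^{n+1}
\]
for any pulse of order $n$, on a finite or an infinite chain.

The proof of Theorem \ref{finite} used norm conservation only in the final bound on the profile, which now becomes $\|\psi_2(T)+i\Psi\|\leq8ET$. Taking $K_\alpha$ and $K_\alpha\Lambda$ as the parameters in $w$, we conclude that Theorem \ref{finite} holds for Eq.~(\ref{AL}) on every finite chain or ring, with a different $C_L$.

\section{Conclusions}

We have determined the role of condition (\ref{equal}) in the Rabi transfer of lattice solitons. On a finite lattice it is unnecessary: one real, uniform and bounded field transfers any state exactly, for any tunneling rates, interactions and potential. On the infinite chain it is necessary for Gaussian wavepackets, whatever the shape or strength of the piecewise analytic pulse. The obstruction lies in the far tail of the solution. It leaves room for the explicit pulses of Proposition \ref{uniform}, whose residual population decreases faster than any power of the field amplitude on every lattice.

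Several questions remain open. The exact pulses depend on the state, and we have not estimated $C_L$ beyond showing that it diverges. The transferred profile is close to the initial one, but it need not be a stationary state of the second species. On the infinite chain, Proposition \ref{stat} does not exclude an exact pulse tailored to one particular stationary soliton. Finally, it would be interesting to know whether a longer duration permits exact transfer on finite lattices with an arbitrarily weak field.

\end{document}
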